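\documentclass[aps,prd]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Sign of the Casimir energy of a spherical shell for electromagnetic and $\boldsymbol{p}$-form fields in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zeta regularized Casimir energy of a spherical shell in $D$-dimensional space has so far been evaluated one dimension at a time, for the electromagnetic field up to $D=9$. A formula in terms of convergent integrals is derived here for every $D\geq 3$ and every $p$-form field, with perfectly conducting or infinitely permeable boundary conditions. It is used to determine, without numerical integration, the sign of the energy for all odd $D$ and the sign of its logarithmic divergence for all even $D$. The divergence never vanishes. For the electromagnetic field, the force on a perfectly conducting shell is attractive in every odd dimension $D\geq5$, so that Boyer's repulsion in $D=3$ is the only exception. The force on an infinitely permeable shell is repulsive in every odd dimension. For a shell of radius $a$, these two energies behave like $\mp(2a)^{-1}\sqrt{D/(\pi\log D)}$ when $D$ is large. This is a special case of an asymptotic formula which is uniform in the degree of the form.
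\end{abstract}
\maketitle

\section{Introduction}

The sign of a Casimir self-energy is hard to predict. Casimir's model of the electron \cite{Cas} required vacuum fluctuations to compress a conducting spherical shell, but Boyer \cite{Boyer} found that they expand it. Later calculations \cite{BD,MDS,LR} confirmed this. The usual procedure is to subtract some terms of the Debye expansion of the Bessel functions, to sum these terms analytically, and to evaluate the remainder numerically. The sign is seen only at the end.

The dependence on the space dimension $D$ was studied for rectangular cavities by Ambj\o rn and Wolfram \cite{AW}. For scalar fields in boxes, statements about the sign in all large dimensions have recently been proved by Francesconi and Rowlett \cite{FR}. For spheres, Bender and Milton \cite{BM} treated the Dirichlet scalar field, Milton \cite{Milton} treated the TM modes, and Cognola, Elizalde and Kirsten \cite{CEK} tabulated energies for $D\leq 9$. Elizalde, Lygren and Vassilevich \cite{ELV} found the spectrum of $p$-forms in a ball and computed the interior energies for $D\leq6$.

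The closest work to ours is that of Teo \cite{Teo10}, who included all $D-1$ polarizations of the electromagnetic field and computed the energy of a shell for $3\leq D\leq9$. For $D=5,7,9$ the force came out attractive on a perfectly conducting shell and repulsive on an infinitely permeable one. For $D=4,6,8$ the zeta function has a pole. Subsequent papers dealt with concentric spheres at finite temperature \cite{Teo11}, with general cavities \cite{Teo13a}, and with a single shell at finite temperature \cite{Teo13}. Since the number of Debye terms needed grows with $D$, these calculations do not decide whether the pattern of signs continues, or whether the pole is present in every even dimension. We know of no earlier result that does. In this article we answer both questions, for forms of every degree.

We consider a $p$-form potential $A$ in $(D+1)$-dimensional Minkowski spacetime, satisfying $d*dA=0$. The shell $r=a$ is perfectly conducting if the pullback of $dA$ to it vanishes, and infinitely permeable if the pullback of $*dA$ vanishes. An infinitely permeable shell in degree $p$ has the same spectrum as a perfectly conducting shell in degree $D-1-p$. It is therefore enough to treat perfectly conducting shells with $0\leq p\leq D-1$. The two electromagnetic problems are $p=1$ and $p=D-2$. The cases $p=0$ and $p=D-1$ are the Dirichlet and Neumann scalar fields.

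Let $\zeta(s)$ be the zeta function of the shell, with interior and exterior contributions added. We study the quantities $E_{\text{Cas}}$ and $R$ defined by
\begin{equation}\label{def}
E_{\text{Cas}}=\frac12\zeta\left(-\frac12\right)\quad(D\text{ odd}),\qquad
\frac12\zeta(s)=\frac{R}{a(2s+1)}+O(1)\ \text{ as } s\to-\frac12\quad(D\text{ even}).
\end{equation}
For odd $D$ the force is $E_{\text{Cas}}/a$, so a positive energy means repulsion. For even $D$ the energy depends on a normalization constant $\mu$ through the term $(R/a)\log\mu a$. Our main result is that $E_{\text{Cas}}$ and $R$ are nonzero for all $D\geq 3$ and $0\leq p\leq D-1$, and have the signs listed in Table \ref{t1}.

\begin{table}[h]
\caption{\label{t1}Signs for all $D\geq3$. The first three rows refer to a $p$-form with perfectly conducting boundary condition. The other rows are special cases.}
\begin{tabular}{l|c|c}
\hline\hline
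 & sign of $E_{\text{Cas}}$, $D$ odd & sign of $R$, $D$ even\\
\hline
$p=0$ (Dirichlet scalar) & $(-1)^{(D+1)/2}$ & $(-1)^{D/2}$\\
$1\leq p<(D-1)/2$ & $(-1)^p$ & $(-1)^p$\\
$(D-1)/2\leq p\leq D-1$ & $(-1)^{p+1}$ & $(-1)^p$\\
\hline
electromagnetic, perfectly conducting & $+$ for $D=3$, \ $-$ for $D\geq5$ & $-$\\
electromagnetic, infinitely permeable & $+$ & $+$\\
Neumann scalar & $-$ & $-$\\
\hline\hline
\end{tabular}
\end{table}

The derivation replaces the sum over angular momenta by an integral over complex order. This is the classical idea of the Watson--Sommerfeld transformation, and similar contour methods have long been used for vacuum energies on spheres \cite{CW}. The new ingredient is that the energy of one partial wave of the shell is given by the Stieltjes transform of an explicit \emph{positive} measure. The angular sum can then be done exactly, and the result can be estimated by hand.

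The article is organized as follows. Section \ref{s2} recalls the eigenmodes and the zeta function. Section \ref{s3} gives the representation of the energy of one partial wave, and Section \ref{s4} sums over the partial waves. Table \ref{t1} is proved in Section \ref{s5}. The limit of large dimension is treated in Section \ref{s6}, and Section \ref{s7} concludes. The longer arguments are placed in Appendices \ref{a1} and \ref{a2}. Appendix \ref{a3} proves two statements on heat kernel coefficients that were left open in \cite{Teo10,Teo13}.

Planck's constant $\hbar$ and the speed of light are set to one. Decimals in the proofs are roundings of elementary closed expressions.

\section{Eigenmodes and Zeta Function of a Spherical Shell}\label{s2}

Put
$$\rho=\frac{D-2}{2},\qquad \nu=l+\rho,\qquad \gamma_q=\rho-q,\qquad c=\frac D2-p,$$
so that $\gamma_{p-1}=c$ and $\gamma_p=c-1$. For $0\leq q\leq D-2$, the transversal $q$-forms on $S^{D-1}$ at level $l\geq1$ have degeneracy \cite{ELV}
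\begin{equation}\label{deg}
d_q(\nu)=\frac{2\nu}{q!\,(D-2-q)!\,(\nu^2-\gamma_q^2)}\prod_{j=0}^{D-2}(\nu-\rho+j).
\end{equation}
This is a polynomial in $\nu$ with the parity of $D$. It vanishes at $\nu=-\rho,-\rho+1,\ldots,\rho$, except at $\nu=\pm\gamma_q$, and
\begin{equation}\label{extra}
d_q(\gamma_q)=(-1)^q\quad\text{if }\gamma_q\neq0,\qquad d_q(0)=2(-1)^q\quad\text{if }\gamma_q=0.
\end{equation}

Inside a perfectly conducting sphere, the eigenfrequencies are given by \cite[Sec.~2]{ELV}
\begin{align*}
&\text{TE modes:}\quad J_\nu(\omega a)=0, &&\text{with degeneracy } d_p(\nu),\\
&\text{TM modes:}\quad cJ_\nu(\omega a)+\omega aJ_\nu'(\omega a)=0, &&\text{with degeneracy } d_{p-1}(\nu).
\end{align*}
For an infinitely permeable sphere, the TE modes obey the Robin condition with parameter $p+1-D/2$ and the TM modes obey the Dirichlet condition. Since $d_q=d_{D-2-q}$, this amounts to replacing $p$ by $D-1-p$. For $p=1$ these are the modes of \cite{Teo10}. The index $l$ starts at $1$ when $1\leq p\leq D-2$. In the scalar cases $p=0,D-1$ it starts at $0$, and we put $d_{-1}=d_{D-1}=0$.

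We label the Dirichlet condition by $c=\infty$, and define
\begin{align*}
c=\infty:&\quad \epsilon=-1,\quad \cI_\nu=I_\nu(z),\quad \cK_\nu=K_\nu(z),&&\Delta_\infty(\nu,z)=2z\,\cI_\nu\cK_\nu,\\
c\in\mathbb{R}:&\quad \epsilon=+1,\quad \cI_\nu=cI_\nu(z)+zI_\nu'(z),\quad \cK_\nu=cK_\nu(z)+zK_\nu'(z),&&\Delta_c(\nu,z)=-\frac2z\,\cI_\nu\cK_\nu.
\end{align*}
The zeta function of the shell is constructed wave by wave as in \cite{Teo10,Teo13}. After an integration by parts it reads
\begin{equation}\label{zeta}
\zeta(s)=a^{2s}\sum_l\left[d_p(\nu)\zeta^\nu_\infty(s)+d_{p-1}(\nu)\zeta_c^\nu(s)\right],\qquad
\zeta_c^\nu(s)=\frac{2s\sin\pi s}{\pi}\int_0^\infty x^{-2s-1}\log\Delta_c(\nu,x)\,dx,
\end{equation}
where the integral converges for $-1<\re s<0$. Locally uniformly in this strip, the Debye expansions give, for each $k_0$,
\begin{equation}\label{debye}
\frac12\zeta^\nu_c(s)=\sum_{k=0}^{k_0}f_k(s)\,\nu^{-2s-2k}+O\left(\nu^{-2\re s-2k_0-2}\right),\qquad f_0=\frac{\epsilon}{4},
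\end{equation}
with holomorphic coefficients $f_k$ \cite[Sec.~III]{Teo13}. The odd Debye terms have cancelled between the interior and the exterior. The continuation of the sum over $l$ is obtained by summing the powers of $\nu$ with the Hurwitz zeta function $\zeta_H$ and summing the remainder directly.

The energy of one partial wave, in units of $1/a$, is
\begin{equation}\label{F}
F_c(\nu)=\frac12\zeta_c^\nu\left(-\frac12\right)=\frac1{2\pi}\int_0^\infty\log\Delta_c(\nu,x)\,dx .
\end{equation}
By \eqref{debye}, its expansion for large $\nu$ contains only odd powers. Recall that the only pole of $\zeta_H$ is at $1$, with residue $1$. If $D$ is odd, the expansion of $d_pF_\infty+d_{p-1}F_c$ is even and no pole occurs. Then $aE_{\text{Cas}}$ is the sum of this function over $l$, with its polynomial part summed by $\zeta_H$. If $D$ is even, $R$ is the coefficient of $1/\nu$ in the same expansion.

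\section{Casimir Energy of a Single Partial Wave}\label{s3}

In this section $c$ is any real number or $\infty$. Two positive functions enter the representation of $F_c$. The first is built from Bessel functions of imaginary order:
\begin{equation}\label{Lambda}
\Lambda_c(t)=\frac1{4\pi}\int_0^\infty\log\left(1+\frac{\cK_{it}(x)^2}{\pi^2|\cI_{it}(x)|^2}\right)dx,\qquad t>0.
\end{equation}
The second occurs only for finite $c\neq0$. For $0\leq\sigma<|c|$, let $x_c(\sigma)$ be the unique positive zero of $\cK_\sigma(x)$ if $c>0$, and of $\cI_\sigma(x)$ if $c<0$. It describes a mode bound to the outer or inner face of the shell. For an even function $\phi(\sigma)$, write
\begin{equation}\label{bracket}
\langle\phi\rangle_c=\frac1\pi\int_0^{|c|}\phi(\sigma)\,x_c(\sigma)\,d\sigma+\frac2\pi\int_0^\infty\phi(it)\,\Lambda_c(t)\,dt,
\end{equation}
where the first integral is omitted when $c=\infty$.

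We prove in Appendix \ref{a1} that \eqref{bracket} converges absolutely for every even polynomial $\phi$, and that
\begin{equation}\label{rep}
F_c(\nu)=\frac{\epsilon\nu}{4}-\nu\left\langle\frac{1}{\nu^2-\sigma^2}\right\rangle_c .
\end{equation}
This holds for all $\nu>0$ when $c=\infty$, and for all positive $\nu\geq|c|$ when $c$ is finite.

We also need the value at $\nu=|c|$. If $\nu=c>0$, the recurrence relations give $\cI_\nu=zI_{c-1}$ and $\cK_\nu=-zK_{c-1}$. If $\nu=-c>0$, they give $\cI_\nu=zI_{1-c}$ and $\cK_\nu=-zK_{1-c}$. Hence
\begin{equation}\label{cancel}
F_c(|c|)=F_\infty(|c-1|)\qquad\text{if } c>1\text{ or }c<0.
\end{equation}
This identity fails at $c=1/2$. There $\Delta_{1/2}(\frac12,x)=1+e^{-2x}$ and $\Delta_\infty(\frac12,x)=1-e^{-2x}$, so that
\begin{equation}\label{half}
F_{1/2}\left(\tfrac12\right)=\frac{\pi}{48},\qquad F_\infty\left(\tfrac12\right)=-\frac\pi{24}.
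\end{equation}

\section{Total Casimir Energy of a Spherical Shell}\label{s4}

We return to $c=D/2-p$. Let
$$g(\sigma)=\frac{\Gamma\left(\frac D2+\sigma\right)\Gamma\left(\frac D2-\sigma\right)}{\Gamma\left(\frac D2\right)^2}=\prod_{k=0}^\infty\left(1-\frac{\sigma^2}{(k+D/2)^2}\right)^{-1}.$$
The product shows that $g$ is even, that it increases from $1$ on $[0,D/2)$, and that $0<g(it)\leq1$ for real $t$. By the reflection formula for the gamma function, \eqref{deg} becomes
\begin{equation}\label{deg2}
d_q(\sigma)=\frac{2\sigma\,g(\sigma)\sin\pi\left(\frac D2-\sigma\right)}{\pi\,g(\gamma_q)\,(\sigma^2-\gamma_q^2)}.
\end{equation}

Suppose first that $D$ is odd, and let $(d,F)$ stand for $(d_p,F_\infty)$ or $(d_{p-1},F_c)$. We extend the sum to all of $\nu=\frac12,\frac32,\ldots$ and correct for the added terms afterwards. Since $\nu d(\nu)$ is an even polynomial, $(\nu d(\nu)-\sigma d(\sigma))/(\nu^2-\sigma^2)$ is a polynomial in $\nu^2$ and $\sigma^2$. Therefore \eqref{rep} gives
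\begin{equation}\label{split}
d(\nu)F(\nu)=P(\nu)-\left\langle\frac{\sigma d(\sigma)}{\nu^2-\sigma^2}\right\rangle,
\end{equation}
where $P$ is an even polynomial. In the TM case this also holds at the half-integers $\nu<|c|$, where $d(\nu)=0$ and both sides vanish. The polynomial does not contribute to the regularized sum, because $\zeta_H(-2j;\frac12)=0$ for $j=0,1,\ldots$. The last term of \eqref{split} converges absolutely and is $O(\nu^{-2})$ even with absolute values inside, so it may be summed under the integral sign. Using $\sum_\nu(\nu^2-\sigma^2)^{-1}=\pi\tan(\pi\sigma)/(2\sigma)$ and \eqref{deg2}, we find that the extended sum is
\begin{equation}\label{oddsum}
-\frac\pi2\bigl\langle d_q(\sigma)\tan\pi\sigma\bigr\rangle=\frac{(-1)^{\frac{D-1}2}}{g(\gamma_q)}\left\langle\frac{\sigma g(\sigma)\sin\pi\sigma}{\gamma_q^2-\sigma^2}\right\rangle,\qquad q=p\text{ or }p-1 .
\end{equation}

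For the scalar fields no nonzero term has been added. For $1\leq p\leq D-2$, \eqref{extra} shows that the added terms total
$$(-1)^{p}\left[\sgn(c-1)F_\infty(|c-1|)-\sgn(c)F_c(|c|)\right].$$
By \eqref{cancel} this is zero unless $c=1/2$, that is, unless $p=(D-1)/2$. In that case \eqref{half} gives $(-1)^p\pi/48$. For $D=3$ this is the familiar $l=0$ term that separates the scalar from the electromagnetic problem \cite{LR,Milton}.

Now suppose that $D$ is even. Then $d$ is even, and by the same division $d(\nu)F(\nu)$ is an odd polynomial minus $\nu\langle d(\sigma)/(\nu^2-\sigma^2)\rangle$. By dominated convergence, the coefficient of $1/\nu$ is
\begin{equation}\label{evensum}
-\langle d_q(\sigma)\rangle=\frac2\pi\,\frac{(-1)^{\frac D2+1}}{g(\gamma_q)}\left\langle\frac{\sigma g(\sigma)\sin\pi\sigma}{\gamma_q^2-\sigma^2}\right\rangle .
\end{equation}

The same expression appears in \eqref{oddsum} and \eqref{evensum}. To write it out, define
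\begin{equation}\label{STU}
\begin{gathered}
S=\frac12\int_0^{|c|}\frac{\sigma g(\sigma)\sin\pi\sigma}{c^2-\sigma^2}\,x_c(\sigma)\,d\sigma,\\
T=\int_0^\infty\frac{t\,g(it)\sinh\pi t}{c^2+t^2}\,\Lambda_c(t)\,dt,\qquad
U=\int_0^\infty\frac{t\,g(it)\sinh\pi t}{(c-1)^2+t^2}\,\Lambda_\infty(t)\,dt,
\end{gathered}
\end{equation}
and
\begin{equation}\label{W}
W=\frac2\pi\left[\frac{S-T}{g(c)}-\frac{U}{g(c-1)}\right].
\end{equation}
The first term of \eqref{W} is absent for $p=0$, and the second is absent for $p=D-1$. We have shown that
\begin{equation}\label{main}
E_{\text{Cas}}=\frac{(-1)^{\frac{D-1}2}}{a}\left(W-\frac{\pi}{48}\,\delta_{p,\frac{D-1}2}\right)\quad(D\text{ odd}),\qquad
R=(-1)^{\frac D2+1}\,\frac2\pi\,W\quad(D\text{ even}).
\end{equation}
No subtraction or analytic continuation is left in these formulas. Up to normalization, the weights in $T$ and $U$ are the Plancherel densities of forms on hyperbolic space found in \cite{CH}.

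\section{Sign of the Casimir Energy}\label{s5}

The integrals $T$ and $U$ are positive. Hence $W<0$ when $p=0$, and \eqref{main} gives the first row of Table \ref{t1}. For $p\geq1$, put $b=|c|$ and $N=\lceil b\rceil$, and write
\begin{equation}\label{WSV}
W=\frac{2(S-V)}{\pi g(b)},\qquad V=T+\frac{D-1-p}{p}\,U>0 .
\end{equation}
We will show that
\begin{equation}\label{goal}
\sgn W=(-1)^{N-1}\quad\text{if }c\neq\tfrac12,\qquad W<\frac1{2\pi^2}<\frac\pi{48}\quad\text{if }c=\tfrac12.
\end{equation}
This implies the rest of the table. Indeed, for odd $D$ we have $N=(D+1)/2-p$ if $c>0$ and $N=p-(D-1)/2$ if $c<0$, while for even $D$ we have $N\equiv D/2-p$ modulo $2$.

We use two sets of estimates, both proved in Appendix \ref{a2}. The first concerns the bound mode:
\begin{equation}\label{xbound}
x_c(\sigma)^2=(b-\sigma)\bigl(b+\sigma+\theta(\sigma)\bigr),\qquad\theta_0-2<\theta(\sigma)<\theta_0,\qquad\theta_0=\begin{cases}0,&c>0,\\2,&c<0,\end{cases}
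\end{equation}
and in addition
\begin{equation}\label{xbound2}
x_c(\sigma)=(c-\sigma)\frac{K_\sigma(x_c)}{K_{1-\sigma}(x_c)}\quad(c>0),\qquad x_c(\sigma)^2>2(\sigma+1)(b-\sigma)\quad(c<0).
\end{equation}
The second consists of the upper bounds on $V$ in Table \ref{t2}. The lower bounds in that table are derived below.

\begin{table}[h]
\caption{\label{t2}Bounds on the two terms of \eqref{WSV}, valid for all $D$ and all $p\geq 1$ with the given $c$.}
\begin{tabular}{c|cccc}
\hline\hline
 & $\;c=1\;$ & $\;c=-\frac12\;$ & $\;c=-1\;$ & $\;|c|\geq\frac52\;$\\
\hline
upper bound on $V$ & $0.071$ & $0.258$ & $0.091$ & $0.031$\\
lower bound on $(-1)^{N-1}S$ & $0.078$ & $0.340$ & $0.225$ & $0.039$\\
\hline\hline
\end{tabular}
\end{table}

We begin with $b\leq1$, where the integrand of $S$ is positive. If $c=0$, then $S=0$ and $W<0$, as required.

If $c=\frac12$, then $K_\sigma\leq K_{1-\sigma}$, and \eqref{xbound2} gives $x_c\leq\frac12-\sigma$. Since $g(\sigma)\leq g(b)$,
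$$W<\frac1\pi\int_0^{1/2}\frac{\sigma\sin\pi\sigma}{\frac12+\sigma}\,d\sigma\leq\frac1{2\pi^2}.$$

If $c=1$, then \eqref{xbound2} gives $x_c(\frac12)=\frac12$, and $x_c\geq1-\sigma$ for $\sigma\geq\frac12$. The function $x_c$ is decreasing (Appendix \ref{a1}), so $x_c\geq\frac12$ for $\sigma\leq\frac12$. Using $g\geq1$, we get
$$S\geq\frac14\int_0^{1/2}\sigma\sin\pi\sigma\,d\sigma+\frac16\int_{1/2}^1\sin\pi\sigma\,d\sigma=\frac1{4\pi^2}+\frac1{6\pi}>0.078 .$$

If $c=-\frac12$, then \eqref{xbound2} gives $x_c^2>3(\frac14-\sigma^2)$. With $\sin\pi\sigma\geq2\sigma$ we get $S\geq\sqrt3\,\pi/16>0.340$. If $c=-1$, then $x_c^2>2(1-\sigma^2)$, and $S\geq2^{-1/2}\int_0^1\sigma\sin\pi\sigma\,d\sigma=1/(\sqrt2\,\pi)>0.225$. Thus $S>V$ for $c=1,-\frac12,-1$.

Now let $b\geq\frac32$, so that the integrand oscillates. Put
\begin{equation}\label{h}
h(\sigma)=\frac{\sigma x_c(\sigma)}{b^2-\sigma^2}=\frac{\sigma}{b+\sigma}\sqrt{\frac{b+\sigma+\theta(\sigma)}{b-\sigma}},\qquad
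S_j=\int_{j-1}^{\min(j,b)}|\sin\pi\sigma|\,g(\sigma)h(\sigma)\,d\sigma,
\end{equation}
so that $2S=\sum_{j=1}^N(-1)^{j-1}S_j$. For $0<\sigma<b-1$ we have
$$\frac{b+\sigma+\theta_0-1}{b-\sigma-1}\geq\frac{b+\sigma+\theta_0}{b-\sigma}.$$
Together with \eqref{xbound}, this gives $h(\sigma+1)\geq h(\sigma)$. As $g$ is increasing, it follows that
\begin{equation}\label{lobes}
S_1\leq S_2\leq\ldots\leq S_{N-1}.
\end{equation}
Let $S_j^0$ be the integral $S_j$ with $g$ replaced by $1$. Then
\begin{equation}\label{alt}
2(-1)^{N-1}S\geq S_N-S_{N-1}\geq g(N-1)\left(S_N^0-S_{N-1}^0\right).
\end{equation}
With $y=b+N-1$ and the variable $u=b-\sigma$, \eqref{xbound} and \eqref{h} imply
\begin{equation}\label{two}
S_N^0\geq\frac{N-1}{y}\,\alpha\sqrt{y+\theta_0-2},\qquad S^0_{N-1}\leq\frac{N-1}y\,\beta\sqrt{y+\theta_0}.
\end{equation}
Here, for half-integer $b$,
$$\alpha=\int_0^{1/2}\frac{\cos\pi u}{\sqrt u}\,du\geq\sqrt2\left(1-\frac{\pi^2}{40}\right)>1.065,\qquad
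\beta=\int_{1/2}^{3/2}\frac{|\cos\pi u|}{\sqrt u}\,du\leq\frac{\sqrt2+\sqrt{2/3}}{\pi}<0.711,$$
and for integer $b$,
$$\alpha=\int_0^1\frac{\sin\pi u}{\sqrt u}\,du\geq\frac{2\sqrt2}\pi>0.9,\qquad
\beta=\int_1^2\frac{|\sin\pi u|}{\sqrt u}\,du\leq\frac{1+\sqrt{1/2}}\pi<0.544 .$$
The first of these four bounds uses $\cos v\geq1-v^2/2$. The others use that the convex function $u^{-1/2}$ lies below its chord and above its tangent at the midpoint.

The function $\alpha\sqrt{v-2}-\beta\sqrt v$ increases with $v$. It exceeds $0.1756$ at $v=\frac92$ in the half-integer case, and $0.342$ at $v=5$ in the integer case. The factor $(N-1)/y$ increases with $b$ in each case, and equals $\frac49$ at $b=\frac52$ and $\frac25$ at $b=3$. Hence \eqref{alt} and \eqref{two} give $(-1)^{N-1}S>0.039>V$ for all $b\geq\frac52$.

There remain $b=\frac32$ and $b=2$. Here $N=2$, and since $V>0$ it suffices to show that $S<0$. For $c=-\frac32$ and $c=-2$ we have $y+\theta_0=\frac92$ and $5$, so the bounds just found give $S_2^0>S_1^0$. For $c=\frac32$ and $c=2$, \eqref{two} gives $S_2^0>0.3$, while $h\leq\sigma/\sqrt{b^2-\sigma^2}$ gives
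$$S_1^0\leq\frac1{\pi\sqrt{b^2-1}}<0.285 .$$
This completes the proof of \eqref{goal} and of Table \ref{t1}.

The signs agree with the electromagnetic results of \cite{Teo10}. For $D=5,7,9$, the values of $aE_{\text{Cas}}$ found there are $-0.13767$, $-0.21532$, $-0.27619$ for a perfectly conducting shell, and $0.22866$, $0.28312$, $0.33331$ for an infinitely permeable one. The heat kernel coefficients $\hat c_{D+1}=-2\sqrt\pi R/a$ tabulated in \cite{Teo13} for $D=4,6,8$ also have the predicted signs, for both scalar and both electromagnetic boundary conditions.

Table \ref{t1} also has a consequence for two concentric shells. Teo \cite{Teo10} showed that the electromagnetic interaction pulls two shells of the same type together. In $D=3$ it balances the self-repulsion of the outer shell at a certain ratio of the radii. For perfectly conducting shells in any odd dimension $D\geq5$, both forces on the outer shell point inward, so there is no such balance. For infinitely permeable shells in any odd dimension, both forces on the inner shell point outward.

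\section{Asymptotic Behavior of the Casimir Energy for Large Dimensions}\label{s6}

Let $1\leq p\leq D-1$, and put
$$B=\frac D2-b=\min(p,D-p),\qquad L=\log\frac{D/2+b}{D/2-b}=\left|\log\frac{D-p}p\right|.$$
We let $b\to\infty$, with no other restriction on $D$ and $p$. In terms of $u=b-\sigma$,
\begin{equation}\label{as1}
(-1)^{N-1}\frac{2S}{\pi g(b)}=\frac1\pi\int_0^b\tau(u)\,\frac{g(b-u)}{g(b)}\,h(b-u)\,du,
\end{equation}
where $\tau(u)=\cos\pi u$ for odd $D$ and $\tau(u)=\sin\pi u$ for even $D$. For $u$ in a bounded interval, \eqref{h} and the estimate $\Gamma'(v)/\Gamma(v)=\log v+O(1/v)$ for $v\geq1$ give
$$h(b-u)=\sqrt{\frac b{2u}}\left(1+O(1/b)\right),\qquad\frac{g(b-u)}{g(b)}=\exp\left(-u\left[L+O(1/B)\right]\right).$$
By \eqref{lobes}, the part of \eqref{as1} beyond a positive zero $u_0$ of $\tau$ is no larger in modulus than the part over $[u_0,u_0+1]$.

By passing to subsequences, it is enough to consider the cases where $L$ converges and where $L\to\infty$. If $L$ converges, then $B\to\infty$, and the part beyond $u_0$ is $O(\sqrt{b/u_0})$. Letting $b\to\infty$ and then $u_0\to\infty$, we see that \eqref{as1} is asymptotic to the real part (odd $D$) or the imaginary part (even $D$) of
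\begin{equation}\label{as2}
\frac1\pi\sqrt{\frac b2}\int_0^\infty e^{-(L-i\pi)u}\frac{du}{\sqrt u}=\sqrt{\frac b{2\pi}}\,(L-i\pi)^{-1/2}.
\end{equation}
Both parts are strictly positive for $L\geq0$. If $L\to\infty$, take $u_0$ to be the first positive zero of $\tau$. The part beyond it is $O(\sqrt b\,e^{-L/2})$. By Laplace's method, the part before it is asymptotic to $\sqrt{b/2\pi}\,L^{-1/2}$ for odd $D$ and to $\sqrt{b/2\pi}\,(\pi/2)L^{-3/2}$ for even $D$. This again agrees with \eqref{as2}.

Since $B\geq1$, we have $L\leq\log(2b+1)$, so both parts of \eqref{as2} tend to infinity. The term $V/g(b)$ is bounded by Table \ref{t2} and can be dropped. Thus, as $b=|D/2-p|\to\infty$, uniformly for $1\leq p\leq D-1$,
\begin{equation}\label{asym}
|E_{\text{Cas}}|\sim\frac1a\sqrt{\frac b{2\pi}}\,\re\frac1{\sqrt{L-i\pi}}\quad(D\text{ odd}),\qquad
|R|\sim\frac2\pi\sqrt{\frac b{2\pi}}\,\im\frac1{\sqrt{L-i\pi}}\quad(D\text{ even}).
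\end{equation}
For the electromagnetic field $b\sim D/2$ and $L\sim\log D$, and therefore
\begin{equation}\label{asymEM}
E_{\text{Cas}}\sim\mp\frac1{2a}\sqrt{\frac D{\pi\log D}},\qquad R\sim\mp\frac12\sqrt{\frac D{\pi(\log D)^3}} .
\end{equation}
The upper sign is for a perfectly conducting shell and the lower sign for an infinitely permeable one. The Neumann scalar field obeys \eqref{asymEM} with the upper sign.

The Dirichlet scalar field has no bound mode and behaves differently. Here $c-1=\rho$ and $\rho^2g(\rho)=(D-2)!/\Gamma(\rho)^2$. By monotone convergence in \eqref{STU},
$$|W|\sim\frac{2\,\Gamma(\rho)^2}{\pi\,(D-2)!}\int_0^\infty t\sinh(\pi t)\,\Lambda_\infty(t)\,dt .$$
The integral is positive, and it is at most $1/128$ by \eqref{L1} below. So in this case $a|E_{\text{Cas}}|$ and $|R|$ are of exact order $2^{-D}D^{-3/2}$.

\section{Conclusion}\label{s7}

Formula \eqref{main} expresses the zeta regularized energy of a spherical shell in odd dimensions, and the coefficient of its pole in even dimensions, through one combination of convergent integrals. From it we obtained the sign of both quantities for every $D\geq3$ and every form degree, together with their size for large $D$. In particular, the zeta regularized energy is finite if and only if $D$ is odd.

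The formula also explains the signs. For most degrees, the sign is that of the contribution of the mode bound to the shell by the Robin condition. The exceptions are $p=0$ and $p=D/2$, which have no such mode, and the conformally invariant case $p=(D-1)/2$. In the last case the missing lowest TE and TM waves do not cancel, and the term $\pi/48$ that they leave decides the sign. For the electromagnetic field this happens only when $D=3$, where \eqref{main} and \eqref{goal} give Boyer's repulsion in the form $aE_{\text{Cas}}>\pi/48-1/(2\pi^2)$.

All these statements refer to zeta regularization at zero temperature. They do not remove the power divergences that a cut-off produces for $D\geq4$ \cite{Teo10}. In even dimensions the finite part of the energy depends on $\mu$, and we make no claim about its sign.

\appendix

\section{Integral Representation of the Partial Wave Energy}\label{a1}

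Here we prove \eqref{rep}. Let $\cQ$ be the open first quadrant and $\overline\cQ$ its closure. We drop the index $c$ on $\Delta$, $F$ and $\Lambda$. The standard properties of Bessel functions used below can be found in \cite[Ch.~10]{DLMF}.

\subsection{Continuation to complex order}

Put $m=zI_\nu'(z)/I_\nu(z)$ and $n=-zK_\nu'(z)/K_\nu(z)$. For $\nu,z\in\overline\cQ$ with $z\neq0$, multiplying the Bessel equation by the conjugate solution and integrating gives
\begin{equation}\label{green}
\begin{split}
\im\left(\overline{I_\nu(z)}\,zI_\nu'(z)\right)&=\im\nu\,\lim_{r\to0}|I_\nu(zr)|^2+\int_0^1\im(\nu^2+z^2r^2)\,|I_\nu(zr)|^2\frac{dr}r,\\
-\im\left(\overline{K_\nu(z)}\,zK_\nu'(z)\right)&=\int_1^\infty\im(\nu^2+z^2r^2)\,|K_\nu(zr)|^2\frac{dr}r\qquad(\re z>0).
\end{split}
\end{equation}
Hence $m$ and $n$ are finite and have positive imaginary parts if $\nu\in\overline\cQ$ and $z\in\cQ$, and also if $\nu\in\cQ$ and $z>0$. The same is then true of
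$$M=m+n\quad(c=\infty),\qquad M=\left(\frac1{m+c}+\frac1{n-c}\right)^{-1}\quad(c\in\mathbb R).$$
The Wronskian relation $m+n=1/(I_\nu K_\nu)$ shows that $\Delta=2(M/z)^\epsilon$. We take $\log\Delta=\log2+\epsilon(\log M-\log z)$, with principal branches.

For fixed $\nu$, the map $z^2\mapsto M$ sends the upper half-plane into itself, so it does not increase hyperbolic distance. The distance between two points is at least the difference of the logarithms of their moduli. Comparing with the point $z^2=i$, we obtain
\begin{equation}\label{small}
|\log\Delta(\nu,z)|\leq C+3\bigl|\log|z|\bigr|+|\log\tan\arg z|,\qquad z\in\cQ.
\end{equation}
In particular, integrals of $\log\Delta$ over small arcs about $z=0$ tend to zero. For $0\leq\arg z\leq\pi/4$, the large argument expansions give $\log\Delta=O(z^{-2})$. Both estimates are locally uniform in $\nu\in\overline\cQ$.

Let $\ell$ be the ray $\arg z=\pi/4$. It follows that
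$$F(\nu)=\frac1{2\pi}\int_\ell\log\Delta(\nu,z)\,dz$$
is continuous on $\overline\cQ$ and holomorphic in $\cQ$. For $\re\nu>0$ we can rotate $\ell$ onto the real axis, where there are at most logarithmic singularities. Thus $F$ extends \eqref{F}, and
\begin{equation}\label{imF}
\epsilon\im F(\nu)=\frac1{2\pi}\int_0^\infty\arg M(\nu,x+i0)\,dx .
\end{equation}
This is positive for $\nu\in\cQ$.

A holomorphic function that is real on an interval and has positive imaginary part above it is strictly increasing there. So for $\nu=\sigma\geq0$ and $z=x>0$, the functions $m$ and $n$ increase with both $\sigma$ and $x$. As $x$ runs from $0$ to $\infty$, each runs from $\sigma$ to $\infty$. This shows that $x_c(\sigma)$ exists, is unique, and decreases with $\sigma$. It also shows that $M<0$ exactly when $c$ is finite, $\sigma<|c|$ and $x<x_c(\sigma)$. By \eqref{imF},
\begin{equation}\label{bv1}
\im F(\sigma)=\tfrac12x_c(\sigma),\qquad\sigma>0,
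\end{equation}
where $x_c(\sigma)$ is read as zero if $\sigma\geq|c|$ or $c=\infty$.

\subsection{Imaginary order}

Fix $t>0$. The boundary term in \eqref{green} is positive for $\nu=it$, so $\cI_{it}$ has no zero in $\overline\cQ\setminus\{0\}$. Consider
$$\Theta(z)=\frac{\cI_{-it}(z)}{\cI_{it}(z)}=1+\frac{2i\sinh\pi t}{\pi}\,\frac{\cK_{it}(z)}{\cI_{it}(z)} .$$
We have $|\Theta|=1$ on the positive real axis. Since $I_\nu(iy)=e^{i\pi\nu/2}J_\nu(y)$, we have $|\Theta|=e^{\pi t}$ on the positive imaginary axis. Near the origin $\Theta$ is asymptotic to a multiple of $z^{-2it}$, and for large $z\in\overline\cQ$,
$$\Theta=\frac{1-i\epsilon e^{\pi t}e^{-2z}+O(1/z)}{1-i\epsilon e^{-\pi t}e^{-2z}+O(1/z)} .$$
Hence $\Theta$ is bounded, and the Phragm\'en--Lindel\"of principle gives $|\Theta|\leq e^{\pi t}$ in $\cQ$. The function
$$\Psi=\frac{1-e^{-2\pi t}\Theta}{1-e^{-2\pi t}}$$
therefore has a bounded holomorphic logarithm. This logarithm decays exponentially in the sector $0\leq\arg z\leq\pi/4$.

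The continuation formula for $K_\nu$ gives $\cK_{it}(e^{-i\pi}z)=i\pi\,\cI_{it}(z)\Psi(z)$, which does not vanish in $\overline\cQ\setminus\{0\}$. Consequently
$$\Delta(it,z)\Psi(z)=\frac2\pi(-iz)^{-\epsilon}\,\cK_{it}(z)\,\cK_{it}(e^{-i\pi}z).$$
On the positive imaginary axis the last two factors are complex conjugates, so the right side is positive. For $\pi/4\leq\arg z\leq\pi/2$ it is $1+O(z^{-2})$. Thus $\log\Delta+\log\Psi$ is $O(z^{-2})$ in this sector and real on the imaginary axis. Rotating $\ell$ onto that axis, with the help of \eqref{small}, we get
$$\re\int_\ell(\log\Delta+\log\Psi)\,dz=0 .$$
The integral of $\log\Psi$ alone can be rotated onto the real axis. There $|\Theta|=1$, so that
\begin{equation}\label{Psi}
|\Psi|^2-1=\frac{|1-\Theta|^2}{4\sinh^2\pi t}=\frac{\cK_{it}^2}{\pi^2|\cI_{it}|^2}\leq\frac1{\sinh^2\pi t}.
\end{equation}
We conclude that
\begin{equation}\label{bv2}
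\re F(it)=-\frac1{2\pi}\int_0^\infty\log|\Psi(x)|\,dx=-\Lambda(t).
\end{equation}

\subsection{The Stieltjes transform}

Let $H(w)=F(\sqrt w)/\sqrt w$ for $\im w\geq0$, $w\neq0$. By \eqref{bv1} and \eqref{bv2},
\begin{equation}\label{bvH}
\im H(\sigma^2)=\frac{x_c(\sigma)}{2\sigma}\geq0,\qquad\im H(-t^2)=\frac{\Lambda(t)}t>0 .
\end{equation}
We claim that $\im H\geq0$ in the whole upper half-plane. By \eqref{imF}, $\arg(\epsilon H)$ is a harmonic function with values in $(-\pi/2,\pi)$. On the half-line where $F$ is real, $\epsilon F$ is strictly increasing, so $H$ has at most one zero on the boundary. The maximum principle for bounded harmonic functions therefore applies.

If $\epsilon=1$, the boundary values of $\arg H$ lie in $[0,\pi]$ by \eqref{bvH}, and the claim follows. If $\epsilon=-1$, then $F(0)\leq0$ by \eqref{bv2} and continuity, and $F$ decreases on $(0,\infty)$. So $-H>0$ on the positive axis. The boundary values of $\arg(-H)$ then lie in $[-\pi/2,0]$, and the claim follows again.

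By the Nevanlinna representation theorem \cite[Ch.~II]{Don},
$$H(w)=C_0+C_1w+\int\left(\frac1{v-w}-\frac v{1+v^2}\right)d\chi(v),$$
with $C_0$ real, $C_1\geq0$, and $\chi$ a positive measure. Away from the origin $d\chi=\pi^{-1}\im H(v)\,dv$, because $H$ is continuous up to the boundary. There is no atom at the origin, because $H=O(|w|^{-1/2})$ there. By \eqref{bvH}, integration against $\chi$ is the operation \eqref{bracket} with $v=\sigma^2$.

For real $w'>w$ to the right of the support of $\chi$,
$$H(w')-H(w)=C_1(w'-w)+\int\frac{w'-w}{w'-v}\,\frac{d\chi(v)}{w-v}.$$
By \eqref{debye}, $H(w')\to\epsilon/4$ as $w'\to\infty$. Monotone convergence gives $C_1=0$ and
$$H(w)=\frac\epsilon4-\int\frac{d\chi(v)}{w-v},$$
which is \eqref{rep}. The endpoint $\nu=|c|$ follows from the continuity of $F$ and monotone convergence.

Finally, fix $w_0$ to the right of the support. By \eqref{debye}, $H(w_0+\lambda)$ has an asymptotic expansion to all orders in $1/\lambda$ as $\lambda\to+\infty$. If the moments of $\chi$ of order less than $k$ are finite, subtracting the first $k$ terms of the geometric series shows that
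$$\int\frac{\lambda\,(w_0-v)^k}{\lambda+w_0-v}\,d\chi(v)$$
has an expansion in integer powers of $\lambda$. It is $o(\lambda)$ by dominated convergence, so it is bounded. By monotone convergence the $k$th moment is finite. Hence all moments are finite.

\section{Estimates}\label{a2}

\subsection{The bound mode}

We use the Tur\'an inequalities $K_\sigma^2<K_{\sigma-1}K_{\sigma+1}$ for real $\sigma$, and $I_\sigma^2>I_{\sigma-1}I_{\sigma+1}$ for $\sigma\geq0$, both at positive argument \cite{Baricz}. What follows restates known bounds on ratios of Bessel functions \cite{Amos,Segura}. Write $x=x_c(\sigma)$ and $u=b-\sigma$.

If $c>0$, the equation $\cK_\sigma(x)=0$ and the recurrence relations give
$$xK_{\sigma-1}=uK_\sigma,\qquad xK_{\sigma+1}=(b+\sigma)K_\sigma,\qquad x^2K_{\sigma-2}=\left(x^2-2(\sigma-1)u\right)K_\sigma .$$
The first equation is the first part of \eqref{xbound2}. The Tur\'an inequalities of orders $\sigma-1$ and $\sigma$ give $u(b+\sigma-2)<x^2<u(b+\sigma)$.

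If $c<0$, we have in the same way
$$xI_{\sigma+1}=uI_\sigma,\qquad xI_{\sigma-1}=(b+\sigma)I_\sigma,\qquad x^2I_{\sigma+2}=\left(x^2-2(\sigma+1)u\right)I_\sigma .$$
The positivity of $I_{\sigma+2}$ gives the second part of \eqref{xbound2}. The Tur\'an inequalities of orders $\sigma$ and $\sigma+1$ give $u(b+\sigma)<x^2<u(b+\sigma+2)$. This proves \eqref{xbound}.

\subsection{The integrals over imaginary order}

The product series
$$|I_{it}(x)|^2=\sum_{k=0}^\infty\binom{2k}k\frac{(x/2)^{2k}}{|\Gamma(k+1+it)|^2}$$
shows that $|I_{it}|^2\geq\sinh(\pi t)/(\pi t)$, and that $\xi=\re(xI_{it}'/I_{it})$ is positive. From \cite[6.576.4]{GR},
$$\int_0^\infty K_{it}^2\,dx=\frac{\pi^2}{4\cosh\pi t},\qquad\int_0^\infty x^2K_{it}^2\,dx=\left(\frac18+\frac{t^2}2\right)\frac{\pi^2}{4\cosh\pi t}.$$
The Bessel equation and integration by parts give $\int_0^\infty (xK_{it}')^2dx=\int_0^\infty(\frac12+t^2-x^2)K_{it}^2\,dx$. Hence, for finite $c$,
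$$\int_0^\infty\cK_{it}^2\,dx=\left(c^2-c+\frac38+\frac{t^2}2\right)\frac{\pi^2}{4\cosh\pi t}.$$
For $c>0$ we have $|\cI_{it}|\geq(c+\xi)|I_{it}|\geq c|I_{it}|$. Using $\log(1+v)\leq v$ in \eqref{Lambda}, we obtain
\begin{equation}\label{L1}
\Lambda_\infty(t)\leq\frac t{8\sinh2\pi t},\qquad
\Lambda_c(t)\leq\frac{c^2-c+\frac38+\frac12t^2}{c^2}\,\frac t{8\sinh2\pi t}\quad(c>0).
\end{equation}

For $c=-b<0$ we first show that $\xi>x-t-1$. The real part of the Riccati equation for $xI'_{it}/I_{it}$ gives $x\xi'\geq x^2-t^2-\xi^2$. At a first point where $\xi=x-t-1$, we would have $x>t+1$ and $\xi'\leq1$. But there $x\xi'\geq2x(t+1)-(t+1)^2-t^2>x$, a contradiction. So $|\cI_{it}|\geq|I_{it}|$ for $x\geq b+t+2$. For smaller $x$ we use \eqref{Psi}. This gives
\begin{equation}\label{L2}
\Lambda_c(t)\leq\frac{b+t+2}{4\pi\sinh^2\pi t}+\left(b^2+b+\frac38+\frac{t^2}2\right)\frac t{8\sinh2\pi t}.
\end{equation}

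We insert \eqref{L1} and \eqref{L2} in \eqref{STU}, and use $g(it)\leq1$, $t/(b^2+t^2)\leq1/(2b)$, and
$$\int_0^\infty\frac{dt}{\cosh\pi t}=\frac12,\qquad\int_0^\infty\frac{t^2\,dt}{\cosh\pi t}=\frac18,\qquad\int_0^\infty\frac{t\,dt}{\sinh\pi t}=\frac14 .$$
The factor $(D-1-p)/p=1+(2c-1)/p$ is at most $2c$ when $c\geq1$, and at most $1$ when $c<0$. We find
$$V\leq\begin{cases}
\dfrac1{128}+\dfrac1{16},&c=1,\\[3mm]
\dfrac1{128c^2}+\dfrac{c}{64(c-1)^2},&c>1,\\[3mm]
\dfrac{3b+4}{32\pi b^2}+\dfrac{b^2+b+\frac38}{128b^2}+\dfrac1{128(b+1)^2},&c=-b<0 .
\end{cases}$$
The last two expressions decrease as $|c|$ grows. Evaluating at $c=1,-\frac12,-1,\pm\frac52$ gives the first row of Table \ref{t2}.

\section{Heat Kernel Coefficients in Even Dimensions}\label{a3}

Let $D$ be even. For an even polynomial $P$, the regularized sum of $P(\nu)$ over $\nu=1,2,\ldots$ is $-P(0)/2$. By \eqref{extra} and the vanishing of $d_q$ at the other integers up to $\rho$, the regularized sums satisfy
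\begin{equation}\label{sumrule}
\sum_{l\geq1}d_q(\nu)=(-1)^{q+1},\qquad\sum_{l\geq1}\nu^2d_q(\nu)=(-1)^{q+1}\gamma_q^2 .
\end{equation}

For even $D$, the coefficient $\hat c_D=\zeta(0)$ comes only from the leading Debye term \cite[Sec.~IV]{Teo13}. It equals $\frac12\sum_{l\geq1}(d_{p-1}-d_p)$, plus $-\frac12$ from $l=0$ in the two scalar cases. By \eqref{sumrule}, $\hat c_D=0$ for $p=0$ and $\hat c_D=(-1)^p$ for $1\leq p\leq D-1$. This proves the values $0,-1,-1,1$ conjectured in \cite{Teo13} for the Dirichlet, Neumann, perfectly conducting and infinitely permeable conditions.

In \cite{Teo10} it was observed for $D=4,6,8$ that the heat kernel coefficients of orders $D\pm1$ are the same inside and outside the shell, and the general case was left open. These coefficients are the residues of $\Gamma(s)\zeta^{\text{int}}(s)$ and $\Gamma(s)\zeta^{\text{ext}}(s)$ at $s=\mp\frac12$. Let $1\leq p\leq D-2$. By \cite[App.~A]{Teo10}, up to a remainder whose sum is regular at these points, each partial wave contributes to $\Gamma(s)(\zeta^{\text{int}}-\zeta^{\text{ext}})$ the amount
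$$2a^{2s}\left[\frac{\Gamma(s-\frac12)}{4\sqrt\pi\,s}\,\nu^{1-2s}-\sum_{i\text{ odd}}\sum_{k=0}^ie_{i,k}\frac{\Gamma(s+k+\frac i2)}{\Gamma(k+\frac i2)}\,\nu^{-2s-i}\right].$$
The sum over $i\geq1$ is finite, and the $e_{i,k}$ are Debye coefficients, with $e_{1,0}=\frac18$ for TE modes and $e_{1,0}=c-\frac38$ for TM modes. At $s=\pm\frac12$ only even powers of $\nu$ occur, so the sums over $l$ have no poles.

The residue at $s=\frac12$ is proportional to $\sum_l(d_p+d_{p-1})$, which vanishes by \eqref{sumrule}. At $s=-\frac12$, only the first term and the term $i=1$, $k=0$ are singular. By \eqref{sumrule} the residue is
$$\frac{2(-1)^p}{a\sqrt\pi}\left[\frac{c^2-(c-1)^2}2-\left(c-\frac38\right)+\frac18\right]=0 .$$
So the equality holds in every even dimension. The interior alone therefore carries half of the pole in \eqref{def}, with the sign given in Table \ref{t1}.

\begin{thebibliography}{99}
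\bibitem{Cas} H. B. G. Casimir, Physica \textbf{19}, 846 (1953).
\bibitem{Boyer} T. H. Boyer, Phys. Rev. \textbf{174}, 1764 (1968).
\bibitem{BD} R. Balian and B. Duplantier, Ann. Phys. (N.Y.) \textbf{112}, 165 (1978).
\bibitem{MDS} K. A. Milton, L. L. DeRaad, Jr., and J. Schwinger, Ann. Phys. (N.Y.) \textbf{115}, 388 (1978).
\bibitem{LR} S. Leseduarte and A. Romeo, Ann. Phys. (N.Y.) \textbf{250}, 448 (1996).
\bibitem{AW} J. Ambj\o rn and S. Wolfram, Ann. Phys. (N.Y.) \textbf{147}, 1 (1983).
\bibitem{FR} F. Francesconi and J. Rowlett, \emph{Extrema of spectral determinants on boxes}, arXiv:2606.21442.
\bibitem{BM} C. M. Bender and K. A. Milton, Phys. Rev. D \textbf{50}, 6547 (1994), arXiv:hep-th/9406048.
\bibitem{Milton} K. A. Milton, Phys. Rev. D \textbf{55}, 4940 (1997).
\bibitem{CEK} G. Cognola, E. Elizalde, and K. Kirsten, J. Phys. A \textbf{34}, 7311 (2001), arXiv:hep-th/9906228.
\bibitem{ELV} E. Elizalde, M. Lygren, and D. V. Vassilevich, Commun. Math. Phys. \textbf{183}, 645 (1997), arXiv:hep-th/9605026.
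\bibitem{Teo10} L. P. Teo, \emph{Casimir effect of electromagnetic field in $D$-dimensional spherically symmetric cavities}, arXiv:1003.5986.
\bibitem{Teo11} L. P. Teo, \emph{Casimir interaction of concentric spheres at finite temperature}, arXiv:1105.2400.
\bibitem{Teo13a} L. P. Teo, \emph{Electromagnetic Casimir effect on the boundary of a $D$-dimensional cavity and the high temperature asymptotics}, arXiv:1304.7557.
\bibitem{Teo13} L. P. Teo, \emph{Finite temperature Casimir effect on spherical shells in $(D+1)$-dimensional spacetime and its high temperature limit}, arXiv:1305.2240.
\bibitem{CW} P. Candelas and S. Weinberg, Nucl. Phys. B \textbf{237}, 397 (1984).
\bibitem{CH} R. Camporesi and A. Higuchi, J. Geom. Phys. \textbf{15}, 57 (1994).
\bibitem{DLMF} F. W. J. Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010).
\bibitem{Don} W. F. Donoghue, Jr., \emph{Monotone Matrix Functions and Analytic Continuation} (Springer, 1974).
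\bibitem{Baricz} \'A. Baricz, Bull. Aust. Math. Soc. \textbf{82}, 254 (2010).
\bibitem{Amos} D. E. Amos, Math. Comp. \textbf{28}, 239 (1974).
\bibitem{Segura} J. Segura, J. Math. Anal. Appl. \textbf{374}, 516 (2011).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, 2007).
\end{thebibliography}

\end{document}
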